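\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Posterior Concentration for a General Class of
Shrinkage Priors around Nearly Black Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a nearly black normal mean vector under
global-local shrinkage priors with polynomial tails, such as the horseshoe.
\citet{GC2014} showed that, for a suitable global shrinkage parameter, the
Bayes estimator attains the minimax $l_2$ rate and the posterior contracts at
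this rate. We derive both statements from two short lemmas. Non-zero means
are handled by Jensen's inequality for an exponential moment of the shrinkage
coefficient. Zero means are handled by replacing the null density with the
marginal density, which turns a posterior moment into a truncated prior
moment. The proof uses no earlier result on shrinkage priors, allows a wider
range of tail indices, and yields the exact minimax constant. As a supplement,
we find the exact order of the worst case total posterior variance. This
corrects an upper bound stated by \citet{GC2014} and extends their lower bound.
\end{abstract}

\section{Introduction}

In many high-dimensional problems there are as many unknown parameters as
observations, but only a small fraction of the parameters are non-zero. The
sparse normal means model is the basic example. One Bayesian treatment uses a
two-groups prior, which mixes a point mass at zero with a heavy tailed
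density. Its minimax properties were studied by \citet{JS2004} and
\citet{CV2012}. Another uses a one-group prior, under which each mean is
normal with a variance that is the product of a small global factor and a
heavy tailed local factor. The horseshoe prior of \citet{CPS2010} is of this
kind.

\citet{PKV2014} proved that the horseshoe estimator attains the minimax rate
over nearly black vectors, and that the horseshoe posterior contracts at this
rate. \citet{GC2014} extended these results to a general class of priors with
polynomial tails. Their main result is a bound on the mean square error (their
Theorem 3.1), together with the accompanying contraction statements (their
Theorems 3.3 and 3.4). The proof treats the posterior mean and the posterior
variance separately and uses five lemmas, two of them taken from
\citet{GTGC2016}. Its main step splits the range of the shrinkage coefficient
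in order to show that observations beyond a certain threshold are hardly
shrunk.

Several later works give other proofs or stronger conclusions.
\citet{GC2017} and \citet{QG2024} obtained the exact minimax constant for
Bayes estimators of this type, and \citet{BG2026} adapted the splitting
argument to unknown variances. The alternative closest to our purpose is that
of \citet{PSS2016}, who give three conditions under which a normal scale
mixture attains the minimax rate. Their result covers more priors than we
consider. Its conditions are quickly checked for the present class, and the
work lies in the proof of the general theorem, which again estimates the
posterior mean and variance in turn. \citet{Song2020} used a testing argument
to study the constant in the contraction rate. \citet{Han2026} obtained higher
order expansions for the risk of the posterior mean under additional
smoothness assumptions.

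The purpose of this article is to give a simpler proof of the main result of
\citet{GC2014}. We bound the posterior expected loss, which controls the error
of the posterior mean and the posterior variance together. For a non-zero mean
we need one inequality, valid at every value of the observation. For a zero
mean we need one change of measure. There is no concentration inequality for
the shrinkage coefficient, no need to locate the threshold, and no separate
estimate of the posterior variance. The complete argument consists of Lemmas
\ref{LEM_SIGNAL} and \ref{LEM_NULL} and the paragraph that combines them.

The ingredients have precedents. \citet{CM2018}, among others, work directly
with the posterior expected loss for two-groups priors. Our use of Jensen's
inequality is a variant of the bound of \citet{JZ2009} on the score of a
normal mixture. Remark \ref{REM_JZ} explains the modification that makes it
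uniform in the observation. Prior mass near zero and a truncated moment of the
prior variance, which drive our bound for zero means, also appear in
Conditions 2 and 3 of \citet{PSS2016}.

Section 2 sets up the model and the priors. Section 3 states the results and
compares them with those of \citet{GC2014}, and Section 4 comments on their
scope. The Appendix contains the proofs.

\subsection*{Notations}
We write $A\lesssim B$, or $B\gtrsim A$, if $A\leqslant CB$ for a constant
$C$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. Such bounds are
asserted for all sufficiently small values of the global shrinkage parameter
$\tau$. Unless otherwise indicated, constants depend only on the density $\pi$
in \eqref{PRIOR}. In statements about given sequences $p_n$ and $\tau=\tau_n$,
they may also depend on these sequences, but not on $n$. The standard normal
density is $\phi$, and $\|\cdot\|$ is the Euclidean norm.

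\section{The Class of Tail Robust Shrinkage Priors}

We observe $X\sim N_n(\theta_0,I_n)$, where $\theta_0$ belongs to
\[
 l_0[p_n]=\{\theta\in\mathbb R^n:\#\{i:\theta_i\neq0\}\leqslant p_n\}.
\]
When $p_n\to\infty$ and $p_n=o(n)$, the minimax risk is \citep{DJHS1992}
\begin{equation}\label{MINIMAX}
 \inf_{\hat\theta}\sup_{\theta_0\in l_0[p_n]}
 E_{\theta_0}\|\hat\theta-\theta_0\|^2=(2+o(1))\,p_n\log(n/p_n).
\end{equation}
This fact serves only to identify our upper bounds as optimal.

Under the prior the pairs $(\theta_i,\lambda_i^2)$ are independent,
$\theta_i\mid\lambda_i^2\sim N(0,\lambda_i^2\tau^2)$, and $\lambda_i^2$ has
the probability density
\begin{equation}\label{PRIOR}
 \pi(t)=Kt^{-a-1}L(t),\qquad t>0.
\end{equation}
Here $K,a>0$, the function $L$ is positive and measurable, and $\tau>0$ is a
deterministic tuning parameter. We assume the following throughout.

\begin{assumption}\label{ASSUMPTION}
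There are constants $M,c_0,t_0\in(0,\infty)$ such that $L(t)\leqslant M$ for
all $t>0$ and $L(t)\geqslant c_0$ for all $t\geqslant t_0$.
\end{assumption}

\citet{GC2014} require in addition that $L$ be slowly varying with a limit at
infinity, so all their priors are covered. Examples include the three
parameter beta normal mixtures and the generalized double Pareto priors. The
horseshoe has $a=1/2$ and $L(t)=t/(1+t)$.

Put
\[
 \eps=\tau^{2a},\qquad \zeta=\sqrt{2\log(1/\eps)},\qquad
 \text{so that}\quad \eps=e^{-\zeta^2/2}.
\]
We take $\tau<1$ so small that $\tau^2t_0\leqslant1$ and $\zeta\geqslant1$.
Consider a single coordinate and drop its index. The prior variance
$V=\lambda^2\tau^2$ has density $f(v)=K\eps v^{-a-1}L(v/\tau^2)$. Assumption
\ref{ASSUMPTION} therefore gives
\begin{equation}\label{TAILS}
 P(V\geqslant v)\lesssim\eps v^{-a}\quad(v>0),\qquad\qquad
 f(v)\gtrsim\eps v^{-a-1}\quad(v\geqslant1).
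\end{equation}
In terms of the shrinkage coefficient $\kappa=1/(1+V)$, normal conjugacy reads
\begin{equation}\label{CONJUGACY}
 X\mid\kappa\sim N(0,1/\kappa),\qquad
 \theta\mid(X,\kappa)\sim N\big((1-\kappa)X,\,1-\kappa\big).
\end{equation}
In particular, the marginal density of $X$ is
$m(x)=E[\sqrt\kappa\,\phi(\sqrt\kappa\,x)]$.

The symbols $P$ and $E$ without subscripts refer to this Bayesian joint law,
and $E(\cdot\mid x)$ is the posterior expectation given $X=x$. The symbols
$E_\mu$ and $E_{\theta_0}$ refer to $X\sim N(\mu,1)$ and
$X\sim N_n(\theta_0,I_n)$, respectively. The Bayes estimator $T_\tau(X)$
applies the function $T_\tau(x)=xE(1-\kappa\mid x)$ to each coordinate, and
$\Pi(\cdot\mid X)$ is the posterior distribution of the whole vector.

\section{Theoretical Results}

Theorem \ref{THM_RISK} bounds the posterior expected loss, and Theorem
\ref{THM_CONTRACTION} deduces minimaxity and contraction. Together they
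contain the main result of \citet{GC2014}. Theorem \ref{THM_VARIANCE}, on the
posterior variance, is a supplement and is not used in proving the first two.
The quantities involved are related by
\begin{equation}\label{DECOMPOSITION}
 E\big(\|\theta-\theta_0\|^2\mid X\big)
 =\|T_\tau(X)-\theta_0\|^2+\sum_{i=1}^n\Var(\theta_i\mid X_i).
\end{equation}

\begin{thm}\label{THM_RISK}
Let $0<a<1$. There is a constant $C$ such that, as $\tau\to0$, uniformly in
$n$ and $p_n\leqslant n$,
\begin{equation}\label{RISK}
 \sup_{\theta_0\in l_0[p_n]}E_{\theta_0}E\big(\|\theta-\theta_0\|^2\mid X\big)
 \leqslant(2+o(1))\,p_n\log\frac1{\tau^{2a}}
 +C(n-p_n)\,\tau^{2a}\Big(\log\frac1{\tau^{2a}}\Big)^{1-a}.
\end{equation}
\end{thm}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

If $1/2\leqslant a<1$, then $1-a\leqslant1/2$, and \eqref{DECOMPOSITION} and
\eqref{RISK} give
\[
 \sup_{\theta_0\in l_0[p_n]}E_{\theta_0}\|T_\tau(X)-\theta_0\|^2
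 \lesssim p_n\log\frac1{\tau^{2a}}
 +(n-p_n)\,\tau^{2a}\sqrt{\log\frac1{\tau^{2a}}}.
\]
This is Theorem 3.1 of \citet{GC2014}, for every sequence $\tau\to0$. We next
choose $\tau$ according to the sparsity.

\begin{thm}\label{THM_CONTRACTION}
Let $0<a<1$, $p_n\to\infty$ and $p_n=o(n)$, and write $\ell_n=\log(n/p_n)$.
Suppose that $\tau=\tau_n$ satisfies
\begin{equation}\label{TUNING}
 \tau^{2a}\lesssim\frac{p_n}{n}\,\ell_n^{\,a}\qquad\text{and}\qquad
 \log(1/\tau)\lesssim\ell_n.
\end{equation}
Then $\sup_{\theta_0\in l_0[p_n]}E_{\theta_0}\|T_\tau(X)-\theta_0\|^2\asymp
p_n\ell_n$, and for every $M_n\to\infty$,
\begin{align*}
 \sup_{\theta_0\in l_0[p_n]}E_{\theta_0}
 \Pi\big(\theta:\|\theta-\theta_0\|^2>M_np_n\ell_n\mid X\big)&\to0,\\
 \sup_{\theta_0\in l_0[p_n]}E_{\theta_0}
 \Pi\big(\theta:\|\theta-T_\tau(X)\|^2>M_np_n\ell_n\mid X\big)&\to0.
\end{align*}
If $\tau^{2a}=p_n/n$, the maximum risk of $T_\tau$ is $(2+o(1))p_n\ell_n$.
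\end{thm}
\begin{proof}
Under \eqref{TUNING} we have $\tau\to0$, and the right side of \eqref{RISK} is
$O(p_n\ell_n)$. This also bounds the expectation of each term on the right of
\eqref{DECOMPOSITION}, so Markov's inequality gives both limits. If
$\tau^{2a}=p_n/n$, the right side of \eqref{RISK} is
$(2+o(1))p_n\ell_n+O(p_n\ell_n^{1-a})$. The lower bounds on the risk follow
from \eqref{MINIMAX}.
\end{proof}

For $1/2\leqslant a<1$, condition \eqref{TUNING} holds for
$\tau=(p_n/n)^\alpha$ with $\alpha\geqslant1$, and for
$\tau=(p_n\sqrt{\ell_n}/n)^{1/(2a)}$. These choices give Theorems 3.3 and 3.4
of \citet{GC2014}, respectively. Our last result describes the spread of the
posterior more precisely.

\begin{thm}\label{THM_VARIANCE}
Let $0<a<1$ and put
$S(\theta_0)=E_{\theta_0}\sum_{i=1}^n\Var(\theta_i\mid X_i)$. For all
sufficiently small $\tau$, uniformly in $n$ and $p_n\leqslant n$,
\begin{align}
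 \sup_{\theta_0\in l_0[p_n]}S(\theta_0)
 &\asymp p_n\zeta+(n-p_n)\,\eps\zeta^{2-2a},\label{VAR_SUP}\\
 \inf_{\theta_0\in l_0[p_n]}S(\theta_0)
 &\gtrsim(n-p_n)\,\eps\zeta^{2-2a}.\label{VAR_INF}
\end{align}
\end{thm}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

For $a=1/2$, inequality \eqref{VAR_INF} is Theorem 3.5 of \citet{GC2014},
without their assumption that $L$ is non-decreasing.

Theorem 3.2 of that preprint states that
$\sup S(\theta_0)\lesssim p_n+(n-p_n)\eps\zeta$ whenever $1/2\leqslant a<1$,
$\tau\to0$, $p_n\to\infty$ and $p_n=o(n)$. This statement needs a correction.
Since $\zeta\to\infty$, \eqref{VAR_SUP} shows that it holds if and only if
$\tau^{2a}\gtrsim p_n/n$. For the horseshoe with $\tau=(p_n/n)^2$, for
example, the stated bound is of order $p_n$, whereas the true order is
$p_n\sqrt{\ell_n}$. In the proof given there, a variance bound obtained for
$|x|>\rho\zeta$ with $\rho>1$ is applied to all $|x|>\zeta$. The contraction
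results deduced from that bound remain true, by Theorem \ref{THM_CONTRACTION}.

\section{Discussion}

The proof shows where the two terms in \eqref{RISK} come from. Values of $V$
of order $x^2$, which fit a large observation $x$, have prior probability of
order $\eps|x|^{-2a}$. The power of $|x|$ cancels in Bayes' formula, and a
non-zero mean costs at most about $2\log(1/\eps)$. The cost of a zero mean is
controlled by the prior expectation of $V$ truncated at a level of order
$\zeta^2$.

In Theorem \ref{THM_RISK}, the restriction $a<1$ is used only to evaluate the
last integral in \eqref{CHANGE}. Since
$P(V\geqslant v)\lesssim\min(1,\eps v^{-a})$, this integral is
$O(\tau^2\log(1/\tau))$ for $a=1$ and $O(\tau^2)$ for $a>1$. With these
quantities in place of $\tau^{2a}(\log\tau^{-2a})^{1-a}$, the theorem and its
proof hold for $a\geqslant1$, a range treated by \citet{PSS2016}. We have not
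considered data dependent choices of $\tau$ or a prior on $\tau$.

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\section*{Appendix}
\subsection{Proofs}

Here $X$ and $\theta$ denote a single coordinate. For $\mu\in\mathbb R$, put
\[
 R(\mu)=E_\mu E\big((\theta-\mu)^2\mid X\big).
\]

\begin{lem}\label{LEM_SIGNAL}
For each $s\in(0,1)$ there is a constant $C_s$, independent of $\tau$, such
that
\[
 E(\kappa x^2\mid x)\leqslant\frac2s\log\frac{C_s}{\eps}
 \qquad\text{for all }x\in\mathbb R.
\]
\end{lem}

\begin{proof}
Fix $x$ and put $U=\kappa x^2$. By Jensen's inequality it suffices to show
that $E(e^{sU/2}\mid x)\leqslant C_s/\eps$. If $|x|<2$, this follows from
$U\leqslant4$. If $|x|\geqslant2$, then under the prior
\begin{equation}\label{U_BOUNDS}
 P(U\leqslant u)\lesssim u^a|x|^{-2a}\quad(u>0),\qquad\qquad
 P(1\leqslant U\leqslant2)\gtrsim\eps|x|^{-2a}.
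\end{equation}
Both bounds come from \eqref{TAILS}. The first is trivial for $u>x^2/2$, and
otherwise $U\leqslant u$ implies $V\geqslant x^2/(2u)$. The event in the
second is $V\in[x^2/2-1,\,x^2-1]$, an interval of length $x^2/2$ inside
$[1,x^2]$.

By \eqref{CONJUGACY}, the likelihood of $\kappa$ is proportional to
$\sqrt U e^{-U/2}$. Put $\delta=(1-s)/4$. With constants depending on $s$,
Bayes' formula and \eqref{U_BOUNDS} give
\[
 E(e^{sU/2}\mid x)
 =\frac{E[\sqrt U e^{-2\delta U}]}{E[\sqrt U e^{-U/2}]}
 \lesssim\frac{E[e^{-\delta U}]}{P(1\leqslant U\leqslant2)}
 =\frac{\int_0^\infty\delta e^{-\delta u}P(U\leqslant u)\,du}
       {P(1\leqslant U\leqslant2)}
 \lesssim\frac1\eps.\qedhere
\]
\end{proof}

\begin{lem}\label{LEM_NULL}
If $0<a<1$, then $R(0)\lesssim\eps\zeta^{2-2a}$.
\end{lem}

\begin{proof}
We have $E(\theta^2\mid V)=V$, and $E(\theta^2\mid X,V)\leqslant1+X^2$ by
\eqref{CONJUGACY}. Hence
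\[
 E\big(\theta^2\,1\{|X|\leqslant2\zeta\}\mid V\big)
 \leqslant\min(V,\,1+4\zeta^2).
\]
Since $(1+\lambda^2)^{-1}\leqslant\kappa\leqslant1$, we also have
$m(x)\geqslant\phi(x)E[(1+\lambda^2)^{-1/2}]$, that is, $\phi\lesssim m$.
Therefore
\begin{equation}\label{CHANGE}
\begin{split}
 \int_{|x|\leqslant2\zeta}E(\theta^2\mid x)\phi(x)\,dx
 &\lesssim\int_{|x|\leqslant2\zeta}E(\theta^2\mid x)m(x)\,dx
 =E\big[\theta^2\,1\{|X|\leqslant2\zeta\}\big]\\
 &\leqslant E\min(V,\,1+4\zeta^2)
 =\int_0^{1+4\zeta^2}P(V\geqslant v)\,dv
 \lesssim\eps\zeta^{2-2a},
\end{split}
\end{equation}
by \eqref{TAILS}. For $|x|>2\zeta$ we have
$\phi(x)\leqslant\eps^2e^{-x^2/4}$. The rest of the integral defining $R(0)$
is thus at most $\eps^2\int(1+x^2)e^{-x^2/4}\,dx\lesssim\eps^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{THM_RISK}]
By \eqref{CONJUGACY},
\[
 E\big((\theta-x)^2\mid x\big)=E(1-\kappa+\kappa^2x^2\mid x)
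 \leqslant1+E(\kappa x^2\mid x).
\]
Write $\theta-\mu=(X-\mu)+(\theta-X)$. The triangle inequality in $L^2$ and
Lemma \ref{LEM_SIGNAL} give, for every $\mu$,
\[
 \sqrt{R(\mu)}\leqslant1+\Big(1+\frac2s\log\frac{C_s}\eps\Big)^{1/2}.
\]
Letting $\tau\to0$ and then $s\uparrow1$ shows that
$\sup_\mu R(\mu)\leqslant(2+o(1))\log(1/\eps)$. A vector
$\theta_0\in l_0[p_n]$ has at least $n-p_n$ zero coordinates, so the left side
of \eqref{RISK} is at most $p_n\sup_\mu R(\mu)+(n-p_n)R(0)$. Lemma
\ref{LEM_NULL} completes the proof.
\end{proof}

\begin{remark}\label{REM_JZ}
The bound of \citet{JZ2009} comes from applying Jensen's inequality to
$E(e^{(\theta-x)^2/2}\mid x)=1/(\sqrt{2\pi}\,m(x))$. This quantity is
unbounded in $x$. In Lemma \ref{LEM_SIGNAL}, taking $s<1$ leaves the factor
$e^{-\delta U}$ in the numerator. The numerator then decays in $x$ at the same
polynomial rate as the denominator, and the bound becomes uniform.
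\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{THM_VARIANCE}]
Write $T=T_\tau$ and $W(\mu)=E_\mu\Var(\theta\mid X)$. We show that
\[
 \sup_\mu W(\mu)\lesssim\zeta,\qquad W(0)\asymp\eps\zeta^{2-2a},\qquad
 W(\zeta)\gtrsim\zeta.
\]
Since $S(\theta_0)=\sum_iW(\theta_{0i})$, these bounds imply the theorem. For
the lower bound in \eqref{VAR_SUP}, take $p_n$ coordinates equal to $\zeta$
and the others equal to zero.

\medskip\noindent\emph{Upper bounds.}
Differentiating
$T(x)=E[\theta e^{\theta x-\theta^2/2}]/E[e^{\theta x-\theta^2/2}]$ gives the
classical identity $T'(x)=\Var(\theta\mid x)$. As $|T(x)|\leqslant|x|$ and
$0\leqslant T'(x)\leqslant1+x^2$, we may integrate by parts, as in
\citet{Stein1981}:
\begin{equation}\label{STEIN}
 W(\mu)=E_\mu T'(X)=E_\mu\big[(X-\mu)(T(X)-\mu)\big].
\end{equation}
By the Cauchy--Schwarz inequality and the preceding proof,
$W(\mu)\leqslant\sqrt{R(\mu)}\lesssim\zeta$. Also
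$W(0)\leqslant R(0)\lesssim\eps\zeta^{2-2a}$.

\medskip\noindent\emph{Two bounds on the marginal density.}
If $0\leqslant x\leqslant\zeta$ and $V<\zeta^{-2}$, then
$\kappa x^2\geqslant(1-V)x^2\geqslant x^2-1$. Hence
\begin{equation}\label{M_UPPER}
 m(x)\lesssim\phi(x)+P(V\geqslant\zeta^{-2})
 \lesssim\phi(x)+\eps\zeta^{2a}\qquad(0\leqslant x\leqslant\zeta).
\end{equation}
If $x\geqslant2$ and $1\leqslant\kappa x^2\leqslant2$, then
$\kappa\leqslant1/2$. Restricting to this event and using \eqref{U_BOUNDS},
we get
\begin{equation}\label{M_LOWER}
 m(x)T(x)=E\big[(1-\kappa)\sqrt\kappa\,x\,\phi(\sqrt\kappa\,x)\big]
 \gtrsim\eps x^{-2a}\qquad(x\geqslant2).
\end{equation}

\medskip\noindent\emph{Zero means.}
For $2\leqslant x\leqslant\zeta/2$ we have
$\phi(x)\gtrsim\eps^{1/4}\gtrsim\eps\zeta^{2a}$, so $\phi(x)\gtrsim m(x)$ by
\eqref{M_UPPER}. Since $xT(x)\geqslant0$ for all $x$, \eqref{STEIN} and
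\eqref{M_LOWER} yield
\[
 W(0)=E_0[XT(X)]\gtrsim\int_2^{\zeta/2}xT(x)m(x)\,dx
 \gtrsim\eps\int_2^{\zeta/2}x^{1-2a}\,dx\gtrsim\eps\zeta^{2-2a}.
\]

\medskip\noindent\emph{Means equal to $\zeta$.}
We show that $T$ increases by an amount of order $\zeta$ between $\zeta-2$ and
$\zeta+1$. As $T$ is non-decreasing and $T(0)=0$, for $\zeta\geqslant2$ we
have
\[
 T(\zeta-2)^2\,\phi(\zeta-1)
 \leqslant\int_{\zeta-2}^{\zeta-1}T(x)^2\phi(x)\,dx
 \leqslant R(0)\lesssim\eps\zeta^2.
\]
Because $\phi(\zeta-1)\asymp\eps e^{\zeta}$, it follows that
$T(\zeta-2)\to0$.

Next, $m(\zeta)\lesssim\eps\zeta^{2a}$ by \eqref{M_UPPER}, and
$m(\zeta+1)\gtrsim\eps\zeta^{-2a-1}$ by \eqref{M_LOWER} and
$T(\zeta+1)\leqslant\zeta+1$. For $\kappa>1/2$ we have
$\phi(\sqrt\kappa(\zeta+1))\leqslant e^{-\zeta/2}\phi(\sqrt\kappa\,\zeta)$.
Bayes' formula now gives
\[
 P(\kappa>1/2\mid X=\zeta+1)
 \leqslant e^{-\zeta/2}\frac{m(\zeta)}{m(\zeta+1)}
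 \lesssim\zeta^{4a+1}e^{-\zeta/2}\to0.
\]
Thus $T(\zeta+1)=(\zeta+1)E(1-\kappa\mid X=\zeta+1)\geqslant\zeta/3$ for small
$\tau$. Finally,
\[
 W(\zeta)=\int T'(x)\phi(x-\zeta)\,dx
 \geqslant\phi(2)\big[T(\zeta+1)-T(\zeta-2)\big]\gtrsim\zeta.\qedhere
\]
\end{proof}

\end{document}
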